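\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\ld}{\lambda}
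\newcommand{\vp}{\varphi}
\newcommand{\half}{\tfrac12}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\Fel}{\operatorname{Fel}}

\begin{document}

\title[A convergence criterion for Hawkes processes]{A necessary and sufficient condition for the convergence of nonhomogeneous Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_n$ be Hawkes processes with arbitrary background measures and arbitrary generation-dependent excitation measures of mass at most one, and let $\eps_n\to0$. We prove that $\eps_n^2H_n$ converges in distribution if and only if its mean measure, resolved by generation on the scale $1/\eps_n$, converges vaguely. We describe all limits and show that the limit law determines the limiting mean measure of the generations. With a nonexplosion condition, the criterion extends to nearly unstable supercritical processes. As a consequence, the sufficient condition of Pace and \v Zitkovi\'c for convergence to a Feller random measure is also necessary, and without it there are many other limits. The proof of necessity uses Krein's inverse spectral theorem for strings.
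\end{abstract}

\keywords{Hawkes processes, nearly unstable, Feller random measures, Riccati equation, Krein strings}
\subjclass[2020]{60F17, 60G55, 60G57, 60J68, 34A55}

\maketitle

\section{Introduction}

In a Hawkes process \cite{Haw71}, every point triggers a Poisson family of later points, so the process splits into generations \cite{HawOak74}. When the mean family size is close to one, very many generations contribute and the rescaled process can remain random in the limit. This paper determines exactly when such a limit exists if the triggering mechanism may change from one generation to the next.

\subsection{Earlier work on the nearly unstable regime}
Jaisson and Rosenbaum obtained the integrated Feller diffusion as the limit for light-tailed kernels \cite{JaiRos15}, and its rough counterpart for heavy-tailed kernels \cite{JaiRos16}. Supercritical versions appear in \cite{LiuXuZha24,XuZha25}. Xu \cite{Xu24} treated general multivariate kernels on both sides of criticality, assuming that their rescaled Laplace transforms converge; see also \cite{SzyXu25}. Recent developments include inverse Gaussian limits \cite{WanXuZhu26} and space-time models \cite{GaoWanZhu26}. In these papers all generations share one kernel.

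The closest work is that of Pace and \v Zitkovi\'c \cite{PacZit24}, who allow generation-dependent kernels, a model related to that of \cite{FieLeiMol15}. Their kernels are $a_n\pi^m_n$, where $m$ is the generation, $\pi_n^m$ is a probability measure and $a_n\uparrow1$. With $\eps_n=1-a_n$, they assume that the background measures satisfy $\eps_n\mu_n\to\mu$ and that
\begin{equation}\label{A}
\pi_n^1*\dots*\pi_n^{\lceil\tau/\eps_n\rceil}\to\nu^{*\tau}\quad\text{weakly, for all }\tau>0,
\end{equation}
for an infinitely divisible law $\nu$ with $\nu(\{0\})=0$. This is their Assumption A. Their main theorem \cite[Theorem 2.2]{PacZit24} states that $\eps_n^2H_n$ then converges to a \emph{Feller random measure}. \v Zitkovi\'c \cite{Zit26} has since represented these measures as occupation measures of superprocesses whose spatial motion is a killed L\'evy subordinator, removed the condition at the origin from their construction, and studied their regularity.

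\subsection{Our contributions}
Theorem \ref{thm:main} replaces the hypotheses of \cite{PacZit24} by a condition that is both necessary and sufficient. For kernels of mass at most one, we assume nothing else about the kernels, the background measures or the normalization $\eps_n\to0$. The masses may depend on the generation, mass may escape to infinity, and $\eps_n\mu_n$ may be unbounded. The criterion involves first moments only: the mean measure of the pairs (rescaled generation, time) must converge. Masses up to $e^{b\eps_n}$ are covered too, with an explicit nonexplosion condition on the limit.

We also identify the limits. Up to a deterministic summand, they are in one-to-one correspondence with families of measures that we call \emph{flows}. Feller random measures come from flows generated by convolution semigroups.

In the setting of \cite{PacZit24}, it follows that \eqref{A} is necessary for a Feller limit (Corollary \ref{cor:PZ}), while convergence of the ordinary mean measures does not suffice for any limit to exist (Example \ref{ex:B1}). For a single kernel, we obtain a converse to the known limit theorems (Corollary \ref{cor:hom}).

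\subsection{Connections with superprocesses and inverse spectral theory}
The Riccati equation for our limits is the log-Laplace equation for the occupation time \cite{Isc86} of a superprocess, here time-inhomogeneous, in line with the picture of \cite{Zit26}. Our proof of sufficiency is a variant of the classical log-Laplace method and starts from the same recursion over generations as \cite{PacZit24}. For related limits of branching processes in varying environments, see \cite{BanSim15}.

The main difficulty is necessity. The Hawkes process does not record generations, so we must recover the mean measure of each generation from the law of their sum. This is an inverse problem, which we solve in three steps. A ratio limit extracts the characteristic function of a Krein string from the limit law. Krein's theorem then gives the relative sizes of the generations. Finally, a completeness property of squared solutions of the string equation gives their locations in time.

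The link between integrated Feller diffusions and Sturm--Liouville equations is classical \cite{PitYor82}. Completeness of squared solutions goes back to Borg \cite{Bor46}, and our proof of the version needed here adapts the Phragm\'en--Lindel\"of argument of Bennewitz \cite{Ben01}.

\subsection{Organization of the paper}
Section \ref{sec:main} states the criterion and its corollaries. Section \ref{sec:limits} describes the limiting random measures. The proofs are in the appendix, which treats in turn the mean measures, the Riccati equation, the Hawkes processes, the inverse problem and the main theorem.

\subsection{Notation and conventions}
We write $\R_+=[0,\infty)$. Measures are positive and locally finite unless stated otherwise, and their convergence is vague. The total mass of $p$ is $|p|$, and its Laplace transform is $\hat p$. We set
\[
\nu(f)=\int f\,d\nu,\qquad pf(t)=\int f(t+s)\,p(ds),
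\]
so that $(\nu*p)(f)=\nu(pf)$. The supremum norm is $\|\cdot\|$, and $C_c^+$ denotes the nonnegative continuous functions with compact support. For a function $w(\tau,t)$ we write $w(\tau)=w(\tau,\cdot)$. Convergence in distribution of locally finite random measures is denoted by $\Rightarrow$; see \cite[Chapter 4]{Kal17}.

We use three facts about measures on $\R_+$.
\begin{itemize}
\item[(F1)] Convolution is jointly vaguely continuous.
\item[(F2)] If $\nu\neq0$ and $\nu*p=\nu*p'$, then $p=p'$.
\item[(F3)] If $\nu_n\to\nu\ne0$ and $\nu_n*p_n\to\nu'$, then $p_n$ converges to the unique $p$ with $\nu*p=\nu'$.
\end{itemize}
The first holds because $(s,t)\mapsto s+t$ is a proper map on $\R_+^2$. The second is Titchmarsh's convolution theorem \cite{Tit26}. For the third, the inequality $\nu_n[0,T]\,p_n[0,T']\le(\nu_n*p_n)[0,T+T']$ shows that $\{p_n\}$ is relatively compact, and (F1) and (F2) identify its limit points.

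\section{A convergence criterion for nonhomogeneous Hawkes processes}\label{sec:main}

\subsection{Hawkes processes}
Let $\mu$ be a measure on $\R_+$, the \emph{background measure}, and let $\phi^1,\phi^2,\dots$ be finite measures on $\R_+$, the \emph{excitation measures}. Let $H^0$ be a Poisson process with intensity $\mu$. Given $H^0,\dots,H^{m-1}$, let $H^m$ be a Poisson process with intensity $H^{m-1}*\phi^m$. Thus a point of generation $m-1$ at time $t$ has a Poisson family of children whose intensity is $\phi^m$ shifted by $t$. The \emph{Hawkes process} is $H=\sum_{m\ge0}H^m$. Multiple points are allowed.

Throughout, $H_n$ is a locally finite Hawkes process with parameters $\mu_n$ and $\{\phi_n^m\}_{m\ge1}$, and $\eps_n\in(0,1]$ tends to zero. Our standing assumption is that, for some $b\ge0$,
\begin{equation}\label{mass}
|\phi_n^m|\le e^{b\eps_n}\quad\text{for all }m,n.
\end{equation}
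For $b=0$ this says that no generation is supercritical. In that case every cluster is finite, so $H_n$ is automatically locally finite. Any rescaling of time is absorbed into the parameters.

Let $m_n(\tau)=\lfloor\tau/\eps_n\rfloor$ and $\phi_n^{(k,l]}=\phi_n^{k+1}*\dots*\phi_n^l$, with $\phi_n^{(k,k]}=\delta_0$. We study
\[
\xi_n=\eps_n^2H_n\qquad\text{and}\qquad \Xi_n(d\tau,dt)=\eps_nH_n^{m_n(\tau)}(dt)\,d\tau .
\]
The random measure $\Xi_n$ on $\R_+^2$ keeps track of the generations, and $\xi_n$ is its second marginal. The mean measure of $\Xi_n$ is
\begin{equation}\label{Mn}
M_n(d\tau,dt)=\Gamma_n^\tau(dt)\,d\tau,\qquad\text{where}\quad \Gamma_n^\tau=\eps_n\,\mu_n*\phi_n^{(0,m_n(\tau)]}.
\end{equation}
We also set $p_n^{\sg,\tau}=\phi_n^{(m_n(\sg),m_n(\tau)]}$, so that $\Gamma_n^\tau=\Gamma_n^\sg*p_n^{\sg,\tau}$.

\subsection{A convergence theorem}
We first describe the possible limits of $M_n$.

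\begin{definition}
A \emph{flow} is a right-continuous family $\Gamma=\{\Gamma^\tau\}_{\tau>0}$ of measures on $\R_+$ such that $\int_0^1\Gamma^\tau[0,T]\,d\tau<\infty$ for all $T$ and, for all $0<\sg<\tau$,
\[
\Gamma^\tau=\Gamma^\sg*p^{\sg,\tau}\quad\text{for some measure $p^{\sg,\tau}$ with }|p^{\sg,\tau}|\le e^{b(\tau-\sg)}.
\]
A \emph{pair} $(\gamma,\Gamma)$ consists of a measure $\gamma$ on $\R_+$ and a flow $\Gamma$.
\end{definition}

The \emph{lifetime} of a flow is $\tau_*=\inf\{\tau:\Gamma^\tau=0\}\in[0,\infty]$, so that $\Gamma^\tau\ne0$ exactly when $\tau<\tau_*$. For $\sg<\tau_*$ the measure $p^{\sg,\tau}$ is unique by (F2). For $\sg\geq\tau_*$ we set $p^{\sg,\tau}=0$. By (F2) and (F3), $p^{\sg,\tau}$ is jointly right-continuous, hence measurable, in $(\sg,\tau)$, and
\begin{equation}\label{CK}
p^{\sg,\tau}*p^{\tau,\zeta}=p^{\sg,\zeta},\qquad\qquad p^{\sg,\tau}\to\delta_0\ \text{ as }\tau\downarrow\sg<\tau_*.
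\end{equation}

\begin{proposition}\label{pro:M}
If $M_n\to M$, then there is a unique pair $(\gamma,\Gamma)$ such that
\[
M(d\tau,dt)=\delta_0(d\tau)\gamma(dt)+\Gamma^\tau(dt)\,d\tau .
\]
There is a set $D\subseteq(0,\infty)$ with countable complement such that $\Gamma_n^\tau\to\Gamma^\tau$ for $\tau\in D$, and $p_n^{\sg,\tau}\to p^{\sg,\tau}$ for $\sg<\tau$ in $D$ with $\sg<\tau_*$. If $\sup_n\eps_n\mu_n[0,T]<\infty$ for all $T$, then $\gamma=0$.
\end{proposition}

Given a pair and $f\in C_c^+(\R_+)$, let $u$ be the smallest bounded nonnegative solution of the Riccati equation
\begin{equation}\label{ric}
u(\sg)=p^{\sg,\tau}u(\tau)+\int_\sg^\tau p^{\sg,\zeta}\big(f-\half u(\zeta)^2\big)\,d\zeta,\qquad 0<\sg<\tau,
\end{equation}
and set
\begin{equation}\label{Psi}
\Psi(f)=\gamma(f)+\lim_{\tau\downarrow0}\Gamma^\tau\big(u(\tau)\big).
\end{equation}
Both exist by Lemmas \ref{lem:lin} and \ref{lem:ric}. We call the pair \emph{nonexplosive} if $\Psi(\theta f)\to0$ as $\theta\downarrow0$ for all $f\in C_c^+(\R_+)$.

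\begin{theorem}\label{thm:main}
Suppose that \eqref{mass} holds.
\begin{enumerate}
\item The sequence $\xi_n=\eps_n^2H_n$ converges in distribution if and only if $M_n$ converges vaguely and the limiting pair $(\gamma,\Gamma)$ is nonexplosive. For $b=0$ every pair is nonexplosive, so that
\[
\xi_n\text{ converges in distribution}\quad\Longleftrightarrow\quad M_n\text{ converges vaguely.}
\]
\item The law of the limit $\xi$ is given by $\E[e^{-\xi(f)}]=e^{-\Psi(f)}$ for $f\in C_c^+(\R_+)$.
\item Different pairs give different laws. For any prescribed sequence $\eps_n\to0$, every nonexplosive pair of the form $(0,\Gamma)$ arises from some sequence of Hawkes processes satisfying \eqref{mass}.
\end{enumerate}
\end{theorem}

\begin{remark}
Some restriction on the masses is needed. If $\mu_n=\eps_n^{-2}\delta_0$ and all excitation measures vanish, then $\xi_n\Rightarrow\delta_0$. If instead $\mu_n=\delta_0$, $\phi_n^1=\eps_n^{-2}\delta_0$ and $\phi^m_n=0$ for $m\ge2$, then $\xi_n\Rightarrow N\delta_0$, where $N$ is Poisson with mean one. In both cases $M_n\to\delta_{(0,0)}$. Interlacing the two sequences shows that the criterion fails if \eqref{mass} is simply dropped.
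\end{remark}

\subsection{Necessity of the known conditions}
Let $\nu$ be an infinitely divisible law on $\R_+$, and let $\rho=\int_0^\infty e^{-\tau}\nu^{*\tau}d\tau$, so that $\hat\rho=(1-\log\hat\nu)^{-1}$. The Feller random measure $\Fel(\mu,\rho)$ of \cite{PacZit24}, in the form given in \cite[Section 2]{Zit26}, has the Laplace functional $f\mapsto e^{-\mu(v)}$, where $v$ is the unique bounded nonnegative solution of $v=\rho(f-\half v^2)$.

\begin{corollary}\label{cor:PZ}
Let $\phi_n^m=(1-\eps_n)\pi_n^m$, where the $\pi_n^m$ are arbitrary probability measures, and suppose that $\eps_n\mu_n\to\mu\ne0$.
\begin{enumerate}
\item The sequence $\xi_n$ converges in distribution if and only if $\pi_n^1*\dots*\pi_n^{m_n(\tau)}$ has a vague limit $\nu_\tau$ for almost every $\tau>0$. In that case $\gamma=0$ and $\Gamma^\tau=e^{-\tau}\mu*\nu_\tau$ for almost every $\tau$.
\item We have $\xi_n\Rightarrow\Fel(\mu,\rho)$ if and only if \eqref{A} holds.
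\end{enumerate}
\end{corollary}

Assumption B1 of \cite{PacZit24} asks only that the normalized mean measures of a cluster,
\[
\rho_n=\eps_n\sum_{m\geq0}\phi_n^{(0,m]},
\]
converge weakly to a law with no atom at zero. It is shown there that this does not imply \eqref{A}. In fact, it does not imply that $\xi_n$ has any limit.

\begin{example}\label{ex:B1}
In Corollary \ref{cor:PZ}, take $\eps_n=1/n$ and let $\mu_n$ be $n$ times Lebesgue measure. Let $\hat\nu(\ld)=\exp(-\ld^{3/4})$, so that $\rho$ is a Mittag-Leffler law, which has a positive density. Define the continuous increasing function $\beta$ by $\rho[0,\beta(\tau)]=1-e^{-\tau}$, and set
\[
\pi_n^m=\nu^{*1/n}\ \text{ for even }n,\qquad \pi_n^m=\delta_{\beta(m/n)-\beta((m-1)/n)}\ \text{ for odd }n.
\]
Then $\nu_\tau=\nu^{*\tau}$ along even $n$ and $\nu_\tau=\delta_{\beta(\tau)}$ along odd $n$. In both cases $\int_0^\infty e^{-\tau}\nu_\tau\,d\tau=\rho$, so $\rho_n\to\rho$ weakly. By Corollary \ref{cor:PZ}, $\xi_n$ does not converge.
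\end{example}

For ordinary Hawkes processes the criterion takes the following form. Its ``if'' part is essentially known \cite{Xu24,PacZit24}.

\begin{corollary}\label{cor:hom}
Suppose that $\phi_n^m=\phi_n$ for all $m$, with $|\phi_n|\le1$. Then $\xi_n$ converges in distribution to a nondeterministic limit if and only if $\eps_n\mu_n$ converges to a nonzero measure and $(1-\hat\phi_n(\ld))/\eps_n$ has a finite limit for every $\ld>0$.
\end{corollary}

\section{Properties of the limiting random measures}\label{sec:limits}

\subsection{Attainable flows}

\begin{proposition}\label{pro:att}
For every flow $\Gamma$ and every sequence $\eps_n\to0$ there are Hawkes processes satisfying \eqref{mass} for which $M_n\to\Gamma^\tau(dt)\,d\tau$. A pair is nonexplosive if $b=0$, or if $\liminf_{R\to\infty}\Gamma^R[0,T]=0$ for all $T$.
\end{proposition}

By \eqref{Psi}, the measure $\gamma$ only adds a deterministic summand to the limit. It comes from the first $o(1/\eps_n)$ generations, and it vanishes when $\eps_n\mu_n$ is locally bounded. So Theorem \ref{thm:main} lists all limits up to this summand. We do not describe which measures $\gamma\ne0$ can accompany a given nonzero flow.

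\subsection{Identifiability}
The next result is the source of necessity in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:id}
If two pairs have the same functional $\Psi$ on $C_c^+(\R_+)$, then they are equal.
\end{theorem}

In particular, a limit is deterministic if and only if $\Gamma=0$.

\begin{example}
Let $L$ be a nondecreasing right-continuous process with independent increments and $L_0=0$. The increments need not be stationary, and $L$ may have fixed times of discontinuity. In Corollary \ref{cor:PZ}, let $\pi_n^m$ be the law of $L_{m\eps_n}-L_{(m-1)\eps_n}$. Then $\xi_n$ converges, and $\Gamma^\tau=e^{-\tau}\mu*\operatorname{Law}(L_\tau)$. By Theorem \ref{thm:id} and (F2), the limit determines the law of $L$. It is a Feller random measure exactly when $L$ is a L\'evy process.
\end{example}

\begin{example}
Let $\Gamma^\tau=g(\tau)\mu$, where $\mu\neq0$ and $g\geq 0$ is nonincreasing, right-continuous and integrable at zero. The limit for the pair $(0,\Gamma)$ has independent values on disjoint sets, and $\E[e^{-\theta\xi(A)}]=\exp(-2\mu(A)/\fh(\theta/2))$ when $g\ne0$. Here $\fh$ is the characteristic function of the string attached to $g$ in Lemma \ref{lem:krein}. So Theorem \ref{thm:id} contains the inverse spectral theorem for these strings. If $g(0+)=\infty$, the flow can be reached only with $\eps_n\mu_n$ locally unbounded.
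\end{example}

\appendix

\section{Auxiliary results and the proof of the main theorem}

\subsection{Limits of the mean measures}

\begin{proof}[Proof of Proposition \ref{pro:M}]
If $f\ge0$ is nonincreasing, then $pf\le|p|f$. By \eqref{mass}, the function
\begin{equation}\label{mono}
\tau\mapsto e^{-b\eps_nm_n(\tau)}\,\Gamma_n^\tau(f)
\end{equation}
is therefore nonincreasing. Taking $f=1_{[0,T]}$ and averaging over $(0,\delta)$, we get
\begin{equation}\label{locbd}
\Gamma_n^\tau[0,T]\le e^{b\tau}\delta^{-1}M_n([0,\delta]\times[0,T])\quad\text{for }\tau\ge\delta .
\end{equation}
Now take $f_s(t)=(s-t)^+$ for rational $s>0$. The functions \eqref{mono} are locally uniformly bounded and converge in the sense of distributions on $(0,\infty)$. By Helly's theorem, they converge at every continuity point of a nonincreasing function $G_s$. Let $D$ be the set of common continuity points of the $G_s$.

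Every compactly supported continuous function on $\R_+$ is a uniform limit of linear combinations of the $f_s$ with uniformly bounded supports. Hence $\Gamma_n^\tau$ has a limit $\Gamma^\tau$ for $\tau\in D$. For $\tau\notin D$, let $\Gamma^\tau$ be the limit from the right along $D$. Then $e^{-b\tau}\Gamma^\tau(f_s)=G_s(\tau+)$ for all $\tau>0$, so $\Gamma$ is right-continuous. The relation $\Gamma_n^\tau=\Gamma_n^\sg*p_n^{\sg,\tau}$, with $|p_n^{\sg,\tau}|\le e^{b(\tau-\sg+\eps_n)}$, passes through both limits by compactness and (F1).

By \eqref{locbd} and dominated convergence, $M=\Gamma^\tau(dt)\,d\tau$ on $\{\tau>0\}$. Since $M$ is locally finite, $\Gamma$ is a flow. We set $\gamma=M(\{0\}\times\cdot)$. Uniqueness follows from right-continuity, and the convergence of $p_n^{\sg,\tau}$ from (F3). The last claim holds because $\Gamma_n^\tau[0,T]\le e^{b\tau}\eps_n\mu_n[0,T]$.
\end{proof}

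\subsection{The Riccati equation}
Fix a pair $(\gamma,\Gamma)$. For bounded Borel functions $w,h$ on $(0,R]\times\R_+$, we write $\cL w=h$ if
\[
w(\sg)=p^{\sg,\tau}w(\tau)+\int_\sg^\tau p^{\sg,\zeta}h(\zeta)\,d\zeta\quad\text{for all }0<\sg<\tau\le R .
\]
By \eqref{CK}, it suffices to check this for $\tau=R$. The relation is linear. On $(0,\infty)\times\R_+$ it means that it holds for every $R$. We write $\cL w\ge h$ if $\cL w=h'$ for some bounded $h'\ge h$.

\begin{lemma}\label{lem:lin}
Let all functions below be bounded and Borel on $(0,R]\times\R_+$, with $R<\infty$.
\begin{enumerate}
\item If $\cL w=h$ and $\alpha=\alpha(\tau)$ is Lipschitz, then $\cL(\alpha w)=\alpha h-\alpha'w$.
\item Given $V$, $h$ and $w(R)$, the equation $\cL w=h-Vw$ has a unique solution. It is nonnegative if $h$ and $w(R)$ are, and it vanishes for $t\ge T$ if they do. If $V\ge0$, then $\|w\|\le e^{bR}(\|w(R)\|+R\|h\|)$.
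\item If $\cL w=h$ and both functions vanish for $t\geq T$, then for every $\tau\le R$,
\begin{equation}\label{bracket}
\ab{w}:=\lim_{\sg\downarrow0}\Gamma^\sg(w(\sg))=\Gamma^\tau(w(\tau))+\int_0^\tau\Gamma^\zeta(h(\zeta))\,d\zeta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For fixed $\sg$ and $t$, the function $\tau\mapsto(p^{\sg,\tau}w(\tau))(t)$ is Lipschitz on $(\sg,R]$. It starts from $w(\sg,t)$ and has derivative $-(p^{\sg,\tau}h(\tau))(t)$. Apply the product rule.

(2) Let $c\ge\|V\|$. By (1), the equation is equivalent to
\[
w(\sg)=e^{-c(R-\sg)}p^{\sg,R}w(R)+\int_\sg^Re^{-c(\tau-\sg)}p^{\sg,\tau}\big(h+(c-V)w\big)(\tau)\,d\tau .
\]
This Volterra equation is uniquely solved by Picard iteration, which preserves nonnegativity and vanishing for $t\ge T$. For the bound, let $\cL\bar w=|h|$ with $\bar w(R)=|w(R)|$. If $V\geq0$, then $\cL(\bar w\pm w)\ge-V(\bar w\pm w)$, so $|w|\le\bar w$.

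(3) Integrate the defining identity against $\Gamma^\sg$ and let $\sg\downarrow0$.
\end{proof}

We refer to the nonnegativity statement in (2) as the \emph{comparison principle}.

\begin{lemma}\label{lem:ric}
Let $F\ge0$ be bounded and Borel on $\R_+^2$, and let $c_F=b+\sqrt{b^2+2\|F\|}$. The equation $\cL u=F-\half u^2$ has a smallest bounded nonnegative solution $u[F]$ on $(0,\infty)\times\R_+$, and
\begin{equation}\label{ubounds}
\int_\sg^\infty e^{-c_F(\tau-\sg)}p^{\sg,\tau}F(\tau)\,d\tau\le u[F](\sg)\le c_F .
\end{equation}
Moreover:
\begin{enumerate}
\item The map $F\mapsto u[F]$ is monotone and subadditive, and $u[rF]\le r\,u[F]$ for $r\ge1$.
\item If $F_j\uparrow F$, then $u[F_j]\uparrow u[F]$.
\item If $F=F'$ for $t\ge T$, then $u[F]=u[F']$ for $t\ge T$. If $F=0$ for $\tau\geq R$, then $u[F]=0$ for $\tau\ge R$. If $F$ does not depend on $t$, neither does $u[F]$.
\item If $F\in C_c^+(\R_+^2)$, then $u[F](\tau)\in C_c^+(\R_+)$ for all $\tau$.
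\end{enumerate}
\end{lemma}

\begin{proof}
Let $c>c_F$. Since $c>b$, Lemma \ref{lem:lin}(1) shows that for bounded $w$ and $h$, the relation $\cL w=h$ is equivalent to
\[
w(\sg)=\int_\sg^\infty e^{-c(\tau-\sg)}p^{\sg,\tau}(h+cw)(\tau)\,d\tau .
\]
So the bounded solutions are the fixed points of
\[
\cT_cw(\sg)=\int_\sg^\infty e^{-c(\tau-\sg)}p^{\sg,\tau}\big(F+cw-\half w^2\big)(\tau)\,d\tau .
\]
This map is monotone on $\{0\le w\le c\}$, and it preserves this set because $\|F\|+\half c^2\le c(c-b)$. Hence the iterates $\cT_c^j0$ increase to a solution $u^c\le c$.

If $0\le w\le c$ and $\cL w\ge F-\half w^2$, then $w\ge\cT_cw$, and so $w\ge u^c$. For $c<c'$ this gives first $u^{c'}\le u^c\le c$ and then $u^c\le u^{c'}$. Thus $u[F]:=u^c$ does not depend on $c$, and it lies below every bounded nonnegative supersolution. Letting $c\downarrow c_F$ in $\cT_c0\le u[F]\le c$ gives \eqref{ubounds}.

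For (1), note that $u[F']$ with $F'\ge F$, $u[F]+u[F']$ and $r\,u[F]$ are supersolutions for $F$, $F+F'$ and $rF$, respectively. Properties (2) and (3) hold for the iterates, with a common $c$, and pass to their increasing limit.

For (4), let $F'=F(\cdot,\cdot+s)$, so that $u[F']=u[F](\cdot,\cdot+s)$. The difference $u[F]-u[F']$ solves a linear equation with $h=F-F'$ and $V=\half(u[F]+u[F'])$, and it vanishes for large $\tau$. Lemma \ref{lem:lin}(2) bounds it by a constant times $\|F-F'\|$, which tends to zero with $s$.
\end{proof}

We identify a function $f(t)$ with $F(\tau,t)=f(t)$, so that \eqref{ric} reads $\cL u=f-\half u^2$. For bounded Borel $F\ge0$ that vanishes for large $t$, we extend \eqref{Psi} by
\[
\Psi(F)=\gamma(F(0))+\ab{u[F]}.
\]
By Lemma \ref{lem:ric}(2), \eqref{bracket} and dominated convergence,
\begin{equation}\label{Psimono}
F_j\uparrow F\quad\text{implies}\quad\Psi(F_j)\to\Psi(F).
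\end{equation}

\begin{proof}[Proof of Proposition \ref{pro:att}]
Take $\mu_n=\eps_n^{-1}\Gamma^{\eps_n}$. Let $\phi_n^m=p^{m\eps_n,(m+1)\eps_n}$ for $m\le\eps_n^{-2}$, and $\phi_n^m=0$ for larger $m$. Then \eqref{mass} holds and $H_n$ has a locally finite mean. For $\tau\le1/\eps_n$ we have $\Gamma_n^\tau=\Gamma^{\eps_n(m_n(\tau)+1)}$. This converges to $\Gamma^\tau$ by right-continuity, and $\Gamma_n^\tau[0,T]\le e^b\Gamma^\tau[0,T]$. Dominated convergence gives the first claim.

Let $f\in C_c^+(\R_+)$ vanish for $t\ge T$. By \eqref{bracket} and \eqref{ubounds},
\[
\Psi(\theta f)\le\theta\gamma(f)+\theta\int_0^R\Gamma^\tau(f)\,d\tau+c_{\theta f}\,\Gamma^R[0,T].
\]
Hence $\limsup_{\theta\downarrow0}\Psi(\theta f)\le2b\,\Gamma^R[0,T]$ for every $R$, which proves the second claim.
\end{proof}

\subsection{Auxiliary facts about Hawkes processes}
Let $F\ge0$ be bounded and Borel and vanish outside $[0,R]\times[0,T]$. Put $\Psi_n(F)=-\log\E[e^{-\Xi_n(F)}]$. Let $F_n^m$ be the average of $F(\tau)$ over $\tau\in[m\eps_n,(m+1)\eps_n)$, so that $\Xi_n(F)=\eps_n^2\sum_mH_n^m(F_n^m)$.

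Consider a point of generation $m$ at time $t$. Let $Y$ be the contribution of this point and its descendants to $\Xi_n(F)$, and define
\[
u_n^m(t)=\eps_n^{-1}\big(1-\E[e^{-Y}]\big).
\]
This vanishes for $m>m_n(R)$ and for $t>T$. The exponential formula for Poisson processes gives
\[
-\log(1-\eps_nu_n^m)=\eps_n^2F_n^m+\eps_n\phi_n^{m+1}u_n^{m+1},\qquad\Psi_n(F)=\eps_n\mu_n(u_n^0).
\]
With $q_n(x)=\eps_n^{-2}(-\log(1-\eps_nx)-\eps_nx)\ge0$, the recursion becomes
\begin{equation}\label{rec}
u_n^m=\eps_n\big(F_n^m-q_n(u_n^m)\big)+\phi_n^{m+1}u_n^{m+1}.
\end{equation}
Iterating it and writing $u_n(\tau)=u_n^{m_n(\tau)}$, we obtain
\begin{align}
u_n(\sg)&=\int_{\eps_nm_n(\sg)}^{R+1}p_n^{\sg,\tau}\big(F-q_n(u_n)\big)(\tau)\,d\tau,\label{un}\\
\Psi_n(F)&=M_n(F)-\int_0^{R+1}\Gamma_n^\tau\big(q_n(u_n(\tau))\big)\,d\tau.\label{Psin}
\end{align}
Since $q_n\geq0$, it follows that
\begin{equation}\label{unbd}
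0\le u_n\le C_0:=(R+1)e^{bR}\|F\|\qquad\text{and}\qquad\Gamma_n^\sg(u_n(\sg))\le M_n(F).
\end{equation}
Uniformly for $x\in[0,C_0]$ we have $q_n(x)=\half x^2+O(\eps_n)$. Also, $q_n(x)\le C_0x$ there once $\eps_nC_0\le\half$.

\begin{lemma}\label{lem:tight}
If $\{\xi_n\}$ is tight, then $\{M_n\}$ is vaguely relatively compact.
\end{lemma}

\begin{proof}
Let $F=1_{[0,R]\times[0,T]}$. For large $n$, \eqref{rec} gives
\[
(1+C_0\eps_n)u_n^m\ge\eps_nF_n^m+\phi_n^{m+1}u_n^{m+1}.
\]
Iteration yields $\Psi_n(F)\ge e^{-C_0(R+1)}M_n(F)$. On the other hand, $\Psi_n(F)\le-\log\E[e^{-\xi_n[0,T]}]$, which is bounded by tightness.
\end{proof}

\begin{lemma}\label{lem:Xi}
If $M_n\to M$, then $\Xi_n\Rightarrow\Xi$ for a locally finite random measure $\Xi$ on $\R_+^2$ with $\E[e^{-\Xi(F)}]=e^{-\Psi(F)}$ for $F\in C_c^+(\R_+^2)$. Here $\Psi$ belongs to the pair of $M$.
\end{lemma}

\begin{proof}
Let $F\in C_c^+(\R_+^2)$ vanish outside $[0,R]\times[0,T]$. Put $u=u[F]$, $h=F-\half u^2$ and $S=\min(R+1,\tau_*)$. For $\sg<S$ we have $u(\sg)=\int_\sg^Sp^{\sg,\tau}h(\tau)\,d\tau$. Subtracting this from \eqref{un} gives
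\begin{align*}
u_n(\sg)-u(\sg)={}&\half\int_\sg^Sp_n^{\sg,\tau}(u^2-u_n^2)(\tau)\,d\tau+\int_\sg^S(p_n^{\sg,\tau}-p^{\sg,\tau})h(\tau)\,d\tau\\
&+\int_S^{R+1}p_n^{\sg,\tau}\big(F-\half u_n^2\big)(\tau)\,d\tau+O(\eps_n).
\end{align*}
Let $\sg\in D$. By Lemma \ref{lem:ric}(4), the shifts $h(\tau,t+\cdot)$, $t\ge0$, are equicontinuous and have a common compact support. So for $\tau\in D$ the second integrand tends to zero uniformly in $t$. The third integrand is bounded by a constant times $p_n^{\sg,\tau}[0,T]$, which tends to zero for $\tau\in D$ with $\tau>\tau_*$. All integrands are uniformly bounded.

The function $d(\sg)=\limsup_n\|u_n(\sg)-u(\sg)\|$ is bounded. It is measurable because $u_n(\sg)$ and $u(\sg)$ are continuous. By Fatou's lemma, $d(\sg)\le C\int_\sg^Sd(\tau)\,d\tau$ for $\sg\in D\cap(0,S)$. Gronwall's inequality gives $d=0$ on $D\cap(0,S)$.

The integrand in \eqref{Psin} therefore converges to $\Gamma^\tau(\half u(\tau)^2)$ for almost every $\tau<S$. It does so for almost every $\tau>\tau_*$ as well, since there $\Gamma_n^\tau\to0$. By \eqref{unbd}, for large $n$ it is at most $C_0M_n(F)$, which is bounded. Dominated convergence and \eqref{bracket} now give
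\[
\Psi_n(F)\to M(F)-\int_0^{R+1}\Gamma^\tau\big(\half u(\tau)^2\big)\,d\tau=\Psi(F).
\]
The sequence $\{\Xi_n\}$ is tight because its mean measures converge. The convergence of the Laplace functionals identifies its limit \cite[Theorems 4.10 and 4.11]{Kal17}.
\end{proof}

\begin{lemma}\label{lem:marg}
Suppose that $M_n\to M$. If the pair of $M$ is nonexplosive, then $\xi_n\Rightarrow\xi$, where $\E[e^{-\xi(f)}]=e^{-\Psi(f)}$ for $f\in C_c^+(\R_+)$. If $\{\xi_n\}$ is tight, then the pair is nonexplosive.
\end{lemma}

\begin{proof}
Let $\xi=\Xi(\R_+\times\cdot)$, which for now may take infinite values. Choose $\chi_R\in C_c^+(\R_+)$ increasing to $1$ as $R\to\infty$, with $\chi_R=1$ on $[0,R+4]$. Write $\chi_Rf$ for the function $\chi_R(\tau)f(t)$. Monotone convergence and \eqref{Psimono} give $\E[e^{-\xi(f)}]=e^{-\Psi(f)}$. Since $\E[e^{-\theta\xi(f)}]\to\PP[\xi(f)<\infty]$ as $\theta\downarrow0$, the pair is nonexplosive exactly when $\xi$ is almost surely locally finite. The inequality
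\[
\PP[\Xi(\chi_Rf)>K]\le\liminf_n\PP[\xi_n(f)>K]
\]
shows that this is the case when $\{\xi_n\}$ is tight.

Now let $\xi$ be locally finite. We show that late generations are negligible. The probability that a point has descendants $j$ generations later is at most $s_j$, where $s_0=1$ and $s_j=1-\exp(-e^{b\eps_n}s_{j-1})$. The inequality $1-e^{-x}\le2x/(2+x)$ gives $1/s_j\ge e^{-b\eps_n}/s_{j-1}+\half$. Hence $s_j\le2e^b\eps_n$ for $j=\lceil1/\eps_n\rceil$.

Fix $\eta>0$, and let $\kappa$ be the first $m\ge m_n(R)$ with $\eps_nH_n^m[0,T]\le\eta$. If $\Xi_n([R,R+1]\times[0,T])<\eta$, then $\kappa\le m_n(R+1)$, and so $\kappa+\lceil1/\eps_n\rceil\le m_n(R+4)$. Points in $[0,T]$ have all their ancestors in $[0,T]$. The branching property at the stopping time $\kappa$ therefore gives
\[
\PP\big[\Xi_n([R+4,\infty)\times[0,T])>0\big]\le\PP\big[\Xi_n([R,R+1]\times[0,T])\ge\eta\big]+2e^b\eta .
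\]
By the portmanteau theorem, the upper limit in $n$ of the probability on the right is at most $\PP[\Xi([R,R+1]\times[0,T])\ge\eta]$. This tends to zero as $R\to\infty$, because $\xi[0,T]<\infty$. As $\eta$ is arbitrary,
\[
\lim_{R\to\infty}\limsup_n\PP[\xi_n(f)\ne\Xi_n(\chi_Rf)]=0\quad\text{for }f\in C_c^+(\R_+).
\]
Together with Lemma \ref{lem:Xi}, this shows that $\xi_n(f)$ converges in distribution to $\xi(f)$ for all such $f$. Hence $\xi_n\Rightarrow\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:id}}
By \eqref{Psimono}, the values of $\Psi$ on $C_c^+(\R_+)$ determine $\Psi(f)$ for all bounded lower semicontinuous $f\ge0$ with bounded support.

For a constant $\theta>0$, write $u_\theta=u[\theta]$, which depends on $\tau$ only. For $f$ as above, vanishing for $t\ge T$, we have
\begin{equation}\label{Psitheta}
\Psi_\theta(f):=\lim_{L\to\infty}\big(\Psi(f+\theta1_{[0,L)})-\Psi(\theta1_{[0,L)})\big)=\gamma(f)+\ab{u[f+\theta]-u_\theta}.
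\end{equation}
Indeed, by Lemma \ref{lem:ric}, the differences $u[f+\theta1_{[0,L)}]-u[\theta1_{[0,L)}]$ and the right-hand sides of their equations are uniformly bounded, vanish for $t\geq T$ and converge pointwise. So we may pass to the limit in \eqref{bracket}. In particular, $\Psi$ determines $\Psi_\theta$.

Until the conclusion of the proof, assume that $\Gamma\ne0$, that is, $\tau_*>0$. By \eqref{CK} there is a right-continuous function $g$, unique up to a constant factor, which is positive on $(0,\tau_*)$, vanishes on $[\tau_*,\infty)$ and satisfies
\[
|p^{\sg,\tau}|=g(\tau)/g(\sg)\quad\text{for }\sg<\tau,\ \sg<\tau_* .
\]
Both $e^{-b\tau}g(\tau)$ and $\Gamma^\tau[0,T]/g(\tau)$ are nonincreasing on $(0,\tau_*)$. The first fact shows that $1/g$ is bounded on $(0,\delta]$ for $\delta<\tau_*$. The second, for large $T$, shows that $g$ is integrable at zero.

Put $U_\theta=gu_\theta$. The Riccati equation says that $U_\theta$ is locally absolutely continuous on $\R_+$, vanishes on $[\tau_*,\infty)$ and satisfies
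\begin{equation}\label{U}
U_\theta'=-g\big(\theta-\half u_\theta^2\big).
\end{equation}
By \eqref{ubounds}, $U_\theta(\sg)\ge\theta\int_\sg^\infty e^{-c_\theta(\tau-\sg)}g(\tau)\,d\tau$. Since $c_\theta\sim\sqrt{2\theta}$ for large $\theta$, it follows that
\begin{equation}\label{Upos}
U_\theta(\sg)>0\quad\text{and}\quad\lim_{\theta\to\infty}U_\theta(\sg)=\infty\qquad\text{for }0\le\sg<\tau_* .
\end{equation}
We fix the constant factor in $g$ by requiring $U_1(0)=1$.

\subsubsection{A ratio limit}
The first step recovers $U_\theta(0)$ from $\Psi$.

\begin{lemma}\label{lem:ratio}
Let $T$ be such that $\Gamma^\tau[0,T)>0$ for some $\tau$. Put $\chi=1_{[0,T)}$ and $N_K(\theta)=\Psi(K\chi)-\Psi_\theta(K\chi)$. Then, for every $\theta>0$, $N_K(\theta)>0$ for large $K$, and
\[
\lim_{K\to\infty}\frac{N_K(\theta)}{N_K(1)}=U_\theta(0).
\]
\end{lemma}

\begin{proof}
Let $v=u[K\chi]$ and $I=v+u_\theta-u[K\chi+\theta]$. By \eqref{Psitheta}, $N_K(\theta)=\ab I$. By Lemma \ref{lem:ric}, $0\le I\le u_\theta\chi$. Combining the three Riccati equations, we find
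\[
\cL I=U_\theta\,\frac vg-VI\ \text{ for }\tau<\tau_*,\qquad\text{where}\quad V=v+u_\theta-\half I\in[v,v+c_\theta].
\]
Let $\delta>0$ be so small that $\Gamma^\delta(\chi)>0$. On $(0,\delta]\times\R_+$, define $J$ and $W$ by
\[
\cL J=\frac vg-vJ,\quad J(\delta)=0,\qquad\text{and}\qquad\cL W=-vW,\quad W(\delta)=\chi .
\]
They are nonnegative and vanish for $t\ge T$. They depend on $K$ and $\delta$, but not on $\theta$. Let $\underline U$ and $\overline U$ be the minimum and maximum of $U_\theta$ on $[0,\delta]$.

The function $Z=\overline UJ+c_\theta W-I$ satisfies $\cL Z\ge-vZ$ and $Z(\delta)\ge0$. By Lemma \ref{lem:lin}(1), the function $Z'=I-\underline Ue^{-c_\theta(\delta-\tau)}J$ satisfies $\cL Z'\ge-VZ'$ and $Z'(\delta)\ge0$. Both are nonnegative by the comparison principle, so
\begin{equation}\label{sandwich}
\underline U\,e^{-c_\theta\delta}\ab J\le N_K(\theta)\le\overline U\ab J+c_\theta\ab W .
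\end{equation}

We claim that $\ab W\to0$ as $K\to\infty$. For $\sg\le\delta$ and $t<T$, \eqref{ubounds} gives
\[
v(\sg,t)\ge K\int_\sg^\infty e^{-c_K(\tau-\sg)}p^{\sg,\tau}[0,T-t)\,d\tau .
\]
This tends to infinity, because $p^{\sg,\tau}\to\delta_0$ as $\tau\downarrow\sg$, while $c_K\to\infty$ and $K/c_K\to\infty$. As $K$ increases, so does $v$, and by comparison $W$ decreases to some limit $W_\infty$. By \eqref{bracket},
\[
\ab W+\int_0^\delta\Gamma^\tau\big((vW)(\tau)\big)\,d\tau=\Gamma^\delta(\chi).
\]
Fatou's lemma forces $\Gamma^\tau(W_\infty(\tau))=0$ for almost every $\tau<\delta$. For such $\tau$, \eqref{bracket} and dominated convergence give $\ab W\le\Gamma^\tau(W(\tau))\to0$, as claimed.

Next, let $B$ solve $\cL B=0$ with $B(\delta)=\chi$, so that $B(\tau)=p^{\tau,\delta}\chi\le g(\delta)/g(\tau)$. The function $Z''=g(\delta)J+W-B$ satisfies $\cL Z''\ge-vZ''$ and $Z''(\delta)=0$, so it is nonnegative. Hence
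\[
g(\delta)\ab J\ge\Gamma^\delta(\chi)-\ab W,\qquad\text{and so}\qquad\liminf_{K\to\infty}\ab J>0 .
\]
By \eqref{sandwich}, all limit points of $N_K(\theta)/\ab J$ as $K\to\infty$ lie in the interval $[\underline Ue^{-c_\theta\delta},\overline U]$. This interval shrinks to $U_\theta(0)$ as $\delta\downarrow0$. The same holds for $\theta=1$, with the same $J$. Since $N_K(\theta)/N_K(1)$ does not depend on $\delta$, the lemma follows.
\end{proof}

\subsubsection{The string}
We use the following uniqueness theorem of Krein, whose proof rests on work of de Branges; see \cite[Chapters 5 and 6]{DymMcK76} and \cite{KotWat82}. A \emph{string} consists of a length $l\in(0,\infty]$ and a locally finite measure $\fm$ on $[0,l)$. For $\ld>0$, let $\vp$ and $\psi$ solve
\[
\vp(x)=1+\ld\int_{[0,x]}(x-z)\vp(z)\,\fm(dz),\qquad\psi(x)=x+\ld\int_{[0,x]}(x-z)\psi(z)\,\fm(dz).
\]
The \emph{characteristic function} of the string is $\fh(\ld)=\lim_{x\uparrow l}\psi(x)/\vp(x)$. \emph{Krein's theorem states that two strings with the same characteristic function on $(0,\infty)$ are equal.}

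Set
\[
y_\theta(\tau)=\exp\Big(-\half\int_0^\tau u_\theta\Big),\qquad\ld=\theta/2,\qquad A=U_\theta(0)/2 .
\]
Then $gy_\theta'=-\half U_\theta y_\theta$, and \eqref{U} gives
\begin{equation}\label{SL}
(gy_\theta')'=\ld gy_\theta,\qquad y_\theta(0)=1,\qquad(gy_\theta')(0)=-A .
\end{equation}

\begin{lemma}\label{lem:krein}
The function $\theta\mapsto U_\theta(0)$ determines $\tau_*$ and $g$, and hence all the functions $y_\theta$.
\end{lemma}

\begin{proof}
The map $x(\tau)=\int_0^\tau d\sg/g(\sg)$ sends $[0,\tau_*)$ onto an interval $[0,x_*)$. Let $\fm$ be the image of $g(\tau)\,d\tau$ under this map. Put $l=x_*$ if $\tau_*=\infty$, and $l=\infty$ otherwise. Since $g+1/g\ge2$, in both cases $l+\fm[0,l)=\infty$.

Regard $y=y_\theta$ as a function of $x$, so that $y_x=gy_\theta'$. If $x_*<l$, then $\tau_*<\infty$ and $y_x(x_*-)=0$ because $U_\theta(\tau_*)=0$. In that case we extend $y$ as a constant beyond $x_*$. By \eqref{SL}, $y=\vp-A\psi$ on $[0,l)$. Since $y>0$ and $y_x\le0$,
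\[
\frac\psi\vp\le\frac1A\le\frac{\psi_x}{\vp_x}=\frac\psi\vp+\frac1{\vp\vp_x}\quad\text{on }(0,l).
\]
The function $\vp\ge1$ is convex, and $\vp_x\ge\ld\fm[0,x]>0$. Because $l+\fm[0,l)=\infty$, it follows that $\vp\vp_x\to\infty$ as $x\uparrow l$. Therefore
\[
\fh(\theta/2)=2/U_\theta(0),
\]
and Krein's theorem shows that $\fm$ is determined.

The density $d\fm/dx$ equals $g(\tau)^2$ at $x=x(\tau)$ and vanishes beyond $x_*$. So the inverse of $x(\cdot)$ is $x\mapsto\int_0^x\sqrt{d\fm/dx}$. This determines $\tau_*$ and $x(\cdot)$, and hence the right-continuous function $g$. Finally, the iteration that defines $u_\theta$ in Lemma \ref{lem:ric} involves only $g$.
\end{proof}

\subsubsection{Linearization}
Once $g$ is known, the remaining problem is linear.

\begin{lemma}\label{lem:der}
For $f\in C_c^+(\R_+)$ and $\theta>0$,
\[
\lim_{s\downarrow0}\frac{\Psi_\theta(sf)}s=\gamma(f)+\int_0^{\infty}y_\theta(\tau)^2\,\Gamma^\tau(f)\,d\tau<\infty .
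\]
\end{lemma}

\begin{proof}
Let $f$ vanish for $t\ge T$, and write $y=y_\theta$. By \eqref{SL}, $\ld\int_0^\infty gy^2\le\ld\int_0^\infty gy\le A$. Since $\Gamma^\tau[0,T]/g(\tau)$ is nonincreasing and $\Gamma^\tau[0,T]$ is integrable at zero, we get
\begin{equation}\label{int}
\int_0^\infty y(\tau)^2\,\Gamma^\tau[0,T]\,d\tau<\infty .
\end{equation}
Let $z=u[sf+\theta]-u_\theta$. Lemma \ref{lem:ric}(1), with $r=1+s\|f\|/\theta$, and Lemma \ref{lem:ric}(3) give $0\le z\le Cs1_{[0,T)}$, where $C=c_\theta\|f\|/\theta$. We have $\cL z=sf-u_\theta z-\half z^2$ and $(y^2)'=-u_\theta y^2$. So $\cL(y^2z)=y^2(sf-\half z^2)$, and \eqref{bracket} yields
\[
\ab z=\ab{y^2z}=y(R)^2\,\Gamma^R(z(R))+\int_0^Ry(\tau)^2\,\Gamma^\tau\big(sf-\half z(\tau)^2\big)\,d\tau .
\]
By \eqref{int}, the first term on the right tends to zero along some sequence $R\to\infty$, and the contribution of $z^2$ is $O(s^2)$. The claim follows from \eqref{Psitheta}.
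\end{proof}

\begin{lemma}\label{lem:compl}
Let $\Delta$ be a signed Radon measure on $[0,\tau_*)$. If $\int y_\theta^2\,d|\Delta|<\infty$ and $\int y_\theta^2\,d\Delta=0$ for all $\theta>0$, then $\Delta=0$.
\end{lemma}

\begin{proof}
Fix $\tau\in(0,\tau_*)$. For $\ld\in\mathbb C$ and $\sg\in[0,\tau]$, let $k=k_\ld(\cdot,\sg)$ solve $(gk')'=\ld gk$ with $k(\sg)=0$ and $(gk')(\sg)=1$. Define
\[
\Phi(\ld)=\int_{[0,\tau]}k_\ld(\tau,\sg)^2\,\Delta(d\sg).
\]
With $X=\int_0^\tau1/g$ and $Y=\int_0^\tau g$, the Picard series for $k$ gives
\[
|k_\ld(\tau,\sg)|\le X\sum_{j\ge0}\frac{(|\ld|XY)^j}{(j!)^2}\le Xe^{2\sqrt{|\ld|XY}} .
\]
So $\Phi$ is entire of order at most $1/2$. We show that it is bounded on the real axis.

Let $\ld=-\omega^2<0$ and $\sg>0$. The energy $\mathcal E=(gk')^2+\omega^2g^2k^2$ satisfies $\mathcal E(\sg)=1$. Since $e^{-b\zeta}g(\zeta)$ is nonincreasing,
\[
d\mathcal E=\omega^2k^2\,d(g^2)\le2b\,\mathcal E\,d\zeta\quad\text{on }(\sg,\tau].
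\]
Hence $k_\ld(\tau,\sg)^2\le e^{2b\tau}/(\omega g(\tau))^2$. This extends to $\sg=0$ by continuity, so $\Phi$ is bounded on $(-\infty,0]$.

Now let $\ld=\theta/2\geq1$ and $y=y_\theta$. Regard the nondecreasing solution $\vp$ as a function of the original variable in $[0,\tau_*)$. The Wronskian is $g(y\vp'-\vp y')=A$, so
\[
k_\ld(\tau,\sg)=\frac{\vp(\tau)y(\sg)-y(\tau)\vp(\sg)}{A}.
\]
Put $\cG=\vp y/A$. Since $A\ge-g\vp y'=\half U_\theta\vp y$, we have $\cG\le2/U_\theta\le2/U_2$. By \eqref{Upos}, $\cG$ is therefore bounded on $[0,\tau]$ uniformly in $\theta\geq2$, and $\cG(\tau)\to0$ as $\theta\to\infty$. We expand the square in $\Phi$ and use $\int_{[0,\tau]}y^2\,d\Delta=-\int_{(\tau,\tau_*)}y^2\,d\Delta$ to obtain
\[
\Phi(\ld)=-\cG(\tau)^2\int_{(\tau,\tau_*)}\frac{y^2}{y(\tau)^2}\,d\Delta-2\cG(\tau)\int_{[0,\tau]}\cG\,d\Delta+\cG(\tau)^2\int_{[0,\tau]}\frac{\vp^2}{\vp(\tau)^2}\,d\Delta .
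\]
All three integrals are bounded uniformly in $\theta\ge2$. For the first, this holds because $y_\theta(\sg)/y_\theta(\tau)$ is nonincreasing in $\theta$ for $\sg>\tau$. Hence $\Phi(\ld)\to0$ as $\ld\to+\infty$.

By the Phragm\'en--Lindel\"of theorem, an entire function of order less than one that is bounded on the real axis is bounded on both half-planes, and so is constant. Thus $\Phi=0$. At $\ld=0$ this reads
\[
\int_{[0,\tau]}\big(x(\tau)-x(\sg)\big)^2\,\Delta(d\sg)=0\quad\text{for all }\tau\in(0,\tau_*).
\]
Differentiating twice with respect to $x(\tau)$ shows that $\Delta[0,\tau]=0$ for almost every $\tau$. Hence $\Delta=0$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:id}]
Let $(\gamma,\Gamma)$ and $(\tilde\gamma,\tilde\Gamma)$ have the same $\Psi$. If a flow is zero, then $N_K=0$ for all $K$ and $T$. By Lemma \ref{lem:ratio}, either both flows are zero or neither is. If both are, then $\gamma(f)=\Psi(f)=\tilde\gamma(f)$ for all $f\in C_c^+(\R_+)$.

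Otherwise, Lemma \ref{lem:ratio}, with $T$ large enough for both flows, shows that they have the same $U_\theta(0)$. By Lemma \ref{lem:krein}, they have the same $\tau_*$, $g$ and $y_\theta$. For $f\in C_c^+(\R_+)$, Lemma \ref{lem:der} shows that
\[
\Delta(d\tau)=\big(\gamma(f)-\tilde\gamma(f)\big)\delta_0(d\tau)+\big(\Gamma^\tau(f)-\tilde\Gamma^\tau(f)\big)\,d\tau
\]
satisfies the hypotheses of Lemma \ref{lem:compl}. So $\Delta=0$ for every $f$. This gives $\gamma=\tilde\gamma$ and, by right-continuity, $\Gamma=\tilde\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency in (1), together with (2), is Lemma \ref{lem:marg}.

Conversely, suppose that $\xi_n\Rightarrow\xi$. By Lemma \ref{lem:tight}, $\{M_n\}$ is relatively compact. Consider any convergent subsequence. By Lemma \ref{lem:marg}, its limiting pair is nonexplosive and satisfies $\Psi(f)=-\log\E[e^{-\xi(f)}]$ for all $f\in C_c^+(\R_+)$. By Theorem \ref{thm:id}, this pair is the same for all such subsequences. Hence $M_n$ converges, and its limiting pair is nonexplosive.

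The statement about $b=0$ and part (3) follow from Proposition \ref{pro:att} and Theorem \ref{thm:id}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PZ}]
(1) Here $b=0$ and
\[
\Gamma_n^\tau=(1-\eps_n)^{m_n(\tau)}(\eps_n\mu_n)*\pi_n^1*\dots*\pi_n^{m_n(\tau)}.
\]
The masses $\Gamma_n^\tau[0,T]$ are bounded uniformly in $n$ and $\tau$. By Proposition \ref{pro:M} and dominated convergence, $M_n$ converges if and only if $\Gamma_n^\tau$ converges for almost every $\tau$, and then $\gamma=0$. The claim follows from (F1) and (F3).

(2) The flow $\Gamma^\tau=e^{-\tau}\mu*\nu^{*\tau}$ has $p^{\sg,\tau}=e^{-(\tau-\sg)}\nu^{*(\tau-\sg)}$. The iterates in Lemma \ref{lem:ric} then do not depend on $\tau$, so neither does $u=u[f]$. Letting $\tau\to\infty$ in \eqref{ric} gives $u=\rho(f-\half u^2)$. Also $e^{-\tau}\nu^{*\tau}u=u+O(\tau)$ by \eqref{ric}, so $\Psi(f)=\mu(u)$. Thus the pair $(0,\Gamma)$ gives $\Fel(\mu,\rho)$.

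By part (1), Theorem \ref{thm:id} and (F2), $\xi_n\Rightarrow\Fel(\mu,\rho)$ if and only if $\nu_\tau=\nu^{*\tau}$ for almost every $\tau$. For nonincreasing $f\in C_c^+(\R_+)$, the quantity $(\pi_n^1*\dots*\pi_n^m)(f)$ is monotone in $m$, and $\nu^{*\tau}(f)$ is continuous in $\tau$. So convergence for almost every $\tau$ is equivalent to convergence for every $\tau$, with either rounding of $\tau/\eps_n$. The limits are probability measures, so the convergence is weak. This is \eqref{A}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
Suppose that $(1-\hat\phi_n(\ld))/\eps_n\to\ell(\ld)<\infty$ for all $\ld>0$. By the continuity theorem for Laplace transforms, $\phi_n^{*m_n(\tau)}$ converges to a nonzero measure $\nu_\tau$ with $\hat\nu_\tau=e^{-\tau\ell}$. If also $\eps_n\mu_n\to\mu\ne0$, then $M_n$ converges by (F1) and dominated convergence. The limiting flow $\mu*\nu_\tau$ is nonzero, so $\xi_n$ has a nondeterministic limit.

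Conversely, suppose that $\xi_n$ has a nondeterministic limit. Then $M_n$ converges and $\tau_*>0$. Choose $\sg<\tau<\tau_*$ in $D$. By Proposition \ref{pro:M}, for every $\ld>0$,
\[
\hat\phi_n(\ld)^{m_n(\tau)-m_n(\sg)}\to\hat p^{\sg,\tau}(\ld)\in(0,1].
\]
So $(1-\hat\phi_n(\ld))/\eps_n$ has a finite limit. As above, $\phi_n^{*m_n(\tau)}\to\nu_\tau\ne0$. By (F3), $\eps_n\mu_n$ converges to a measure $\mu$ with $\mu*\nu_\tau=\Gamma^\tau\ne0$.
\end{proof}

\end{document}
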